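\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\met}{\mathsf{m}}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Failure of the central limit theorem on CAT(0) spaces without contracting isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

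\begin{abstract}
We show that random walks on general CAT(0) spaces satisfy no central limit theorem, even when the space is a manifold of negative curvature. Let $G$ be a closed hyperbolic surface group, and let $(b_n)$ be any sequence growing faster than $\sqrt n$ and more slowly than $n$. We construct a Hadamard $4$-manifold $X$ with sectional curvature in $[-1,0)$, and a free, proper, non-elementary action of $G$ on $X$, with the following property. Every admissible random walk $(Z_n)$ on $G$ with finite second moment has positive drift and, for a suitable centering $(a_n)$, every infinitely divisible law is a subsequential limit of $(d(Z_no,o)-a_n)/b_n$. In particular, no normalization of the displacement converges to a non-degenerate law. The rank one assumption in the central limit theorem of Le Bars therefore cannot be removed.
\end{abstract}

\tableofcontents

\section{Introduction}

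Consider an isometric action of a countable group $G$ on a proper CAT(0) space $X$, and a basepoint $o\in X$. A probability measure $\mu$ on $G$ defines a random walk $Z_n=g_1\cdots g_n$, with independent increments of law $\mu$. We call $\mu$ \emph{admissible} if every element of $G$ is a product of elements of its support. The first order behaviour of $(Z_no)$ is understood in great generality. Under a first moment condition, $d(Z_no,o)/n$ converges almost surely to a constant $\lambda$, the drift. When $\lambda>0$, Karlsson and Margulis \cite{KM} showed that the walk follows a geodesic ray up to a sublinear error. Their theorem requires nothing more of the action. It is natural to ask whether there is a central limit theorem of comparable generality.

There are many results in this direction. For hyperbolic spaces they are due to Bj\"orklund \cite{Bj} and, under a second moment condition, to Benoist and Quint \cite{BQhyp}. Fern\'os, L\'ecureux and Math\'eus \cite{FLM} treated cube complexes. For CAT(0) spaces, Le Bars \cite{LB} proved that $(d(Z_no,o)-n\lambda)/\sqrt n$ has a Gaussian limit as soon as the action is non-elementary and $G$ contains a rank one isometry. Choi \cite{Choi} obtained related results for contracting isometries by another method. Rank one isometries are not necessary for the conclusion. It also holds for Zariski dense walks on higher rank symmetric spaces \cite{BQlin}, and Barrientos and Malicet \cite{BM} recently showed that, under an exponential moment condition, the norm of a random matrix product satisfies a central limit theorem whenever the top Lyapunov exponent is simple.

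These results suggest that nonpositive curvature, non-elementarity and positive drift might be enough. We prove that they are not. The failure occurs for all random walks on the group at once, and at any prescribed scale between $\sqrt n$ and $n$.

\begin{thm}\label{thm main}
Let $G$ be the fundamental group of a closed orientable surface of genus at least $2$. Let $(b_n)$ be a sequence of positive numbers such that $b_n/\sqrt n\to\infty$ and $b_n/n\to0$. In every dimension at least $4$, there is a complete simply connected Riemannian manifold $X$ with sectional curvature in $[-1,0)$, and a free and properly discontinuous isometric action of $G$ on $X$, with the following properties.
\begin{enumerate}
\item The orbit maps are quasi-isometric embeddings, and $G$ has no finite orbit in $X\cup\bd X$.
\item Let $\mu$ be any admissible probability measure on $G$ with finite second moment. Then the drift is positive, and there is a sequence $(a_n)$ such that every infinitely divisible law on $\R$ is the limit in law of a subsequence of
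\[
\frac{d(Z_no,o)-a_n}{b_n}.
\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor main}
For these actions and for every such $\mu$, there are no sequences $a'_n\in\R$ and $b'_n>0$ for which $(d(Z_no,o)-a'_n)/b'_n$ converges in law to a non-constant random variable. Moreover, $(d(Z_no,o)-a'_n)/\sqrt n$ is not tight for any choice of $(a'_n)$.
\end{cor}

This applies for instance to the simple random walk. Thus the error term $o(n)$ in the law of large numbers admits no general improvement, even after recentering. The curvature bound is sharp. If the curvature were at most $-\varepsilon<0$, the space would be hyperbolic and \cite{BQhyp} would apply. In negative curvature every axial isometry has rank one, so by \cite{LB} a single axial element would also restore the central limit theorem. In our examples, every nontrivial element of $G$ is therefore parabolic, with positive translation length.

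Here is the strategy. We think of a point of $X$ as an unoriented geodesic segment in the hyperbolic plane, and of the length of that segment as a height. We first construct a $\PSL_2(\R)$-invariant metric of negative curvature for which sliding a segment along its own line becomes slightly cheaper as the segment gets longer. A geodesic between two distant points of an orbit then climbs to a great height. At such heights, the directions transverse to the sliding motion are exponentially expanded. We can therefore change the cost of sliding along an exponentially thin family of lines while keeping the curvature negative. We choose these families at random, so that the geodesic from $o$ to $Z_no$ meets a Poisson number of them, each of which changes its length by an amount of order $b_n$. A concentration inequality shows that one choice works for all measures $\mu$.

Several ingredients have antecedents. Negatively curved metrics on vector bundles were constructed by Anderson \cite{An}, and near the zero section our metric is a small deformation of one of this kind. Exotic actions of rank one Lie groups on proper CAT(0) spaces were found by Monod and Py \cite{MP}. Their actions are cocompact, whereas ours are not. Producing different limit laws along sparse sequences of scales goes back to Doeblin's universal laws \cite{Do}. In Doeblin's work, as in the stable limit theorems of P\'eneau \cite{Pe} for matrix products, the phenomenon comes from heavy tails. Here the increments may be bounded.

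We do not settle the case of cocompact actions. To our knowledge, it is still open whether every admissible random walk with finite second moment and positive drift satisfies a central limit theorem when the action is geometric.

Section \ref{sec background} collects the results we use. We construct the invariant metric in Section \ref{sec model} and study its perturbations in Section \ref{sec perturb}. The perturbations are chosen in Section \ref{sec random}, and the proofs are completed in Section \ref{sec proof}.

\section{Background}\label{sec background}

\subsection{The hyperbolic plane}

Let $\HH$ be the hyperbolic plane of curvature $-1$, and identify its unit tangent bundle $U$ with $\PSL_2(\R)$. Let $X_1$ generate the geodesic flow $\phi_xv=v\exp(xX_1)$, let $X_3$ generate the rotation of the fibres, and let $X_2=[X_3,X_1]$. Then
\[
[X_2,X_3]=X_1,\qquad [X_3,X_1]=X_2,\qquad [X_1,X_2]=-X_3 .
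\]
We denote the dual $1$-forms by $\theta_1,\theta_2,\theta_3$. We write $c_v$ for the geodesic with initial vector $v$, and $\iota v=-v$. The map $\iota$ preserves each $\theta_i$ up to sign, and $\iota\phi_x=\phi_{-x}\iota$. The $C^k$ norms of functions on $U$ are computed with the fields $X_i$.

We realize $G$ as a torsion-free cocompact lattice in $\PSL_2(\R)$ and fix $o\in\HH$. For $g\ne1$, we put $|g|=d_\HH(o,go)$ and let $v_g$ be the initial vector of $[o,go]$. A ball of radius $R$ contains at most $Ce^R$ points of $Go$. Also, if a path of length $l\ge2$ joins the endpoints of a geodesic segment, then every point of the segment lies within $C\log l$ of the path \cite[Proposition III.H.1.6]{BH}.

\subsection{Random walks}

An action on a CAT(0) space is \emph{non-elementary} if it fixes no point of $X\cup\bd X$ and preserves no pair of points of $\bd X$. An isometry has \emph{rank one} if it has an axis and no axis bounds a flat half-plane.

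\begin{thm}[{\cite[Theorem 1.1]{LB}}]\label{thm LB}
Suppose that a discrete group acts non-elementarily on a proper CAT(0) space and contains a rank one isometry. For every admissible measure with finite second moment, the drift $\lambda$ is positive and $(d(Z_no,o)-n\lambda)/\sqrt n$ converges in law to a Gaussian distribution.
\end{thm}

For the action of $G$ on $\HH$, where this is due to \cite{BQhyp}, we obtain a constant $\lambda_0=\lambda_0(\mu)>0$ such that
\begin{equation}\label{eq tight}
(|Z_n|-n\lambda_0)/\sqrt n\quad\text{is tight.}
\end{equation}
Since $G$ is non-amenable, the theorem of Kesten and Day \cite{Ke,Da} gives, for every admissible $\mu$, constants $c_\mu,C_\mu>0$ such that
\begin{equation}\label{eq kesten}
\sup_{g\in G}\PP(Z_k=g)\le C_\mu e^{-c_\mu k}.
\end{equation}

\subsection{Infinitely divisible laws and martingales}

Let $\Pi$ be a nonzero finite measure on $\R$, with total mass $|\Pi|$. The \emph{compound Poisson law} $\CP(\Pi)$ is the law of a sum of independent variables of law $\Pi/|\Pi|$, the number of terms being an independent Poisson variable of mean $|\Pi|$. The infinitely divisible laws are exactly the weak limits of compound Poisson laws \cite[Chapter XVII]{Fe}.

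We also use Freedman's inequality \cite{Fr}. Let $(d_i)$ be a finite sequence of martingale differences with $|d_i|\le\kappa$, whose conditional variances have sum at most $V$. Then
\begin{equation}\label{eq freedman}
\PP\Big(\Big|\sum_id_i\Big|\ge u\Big)\le2\exp\Big(-\frac{u^2}{2(V+\kappa u)}\Big).
\end{equation}

\section{A negatively curved space of segments}\label{sec model}

Let $X$ be the total space of the bundle of trace-free self-adjoint endomorphisms of $T\HH$. It is diffeomorphic to $\R^4$ and carries a natural action of $\PSL_2(\R)$. We identify $\HH$ with the zero section. For $v\in U$ and $t>0$, let $(v,t)\in X$ be the endomorphism with eigenvalue $t$ on $v$ and $-t$ on $v^\perp$. This identifies $X\setminus\HH$ with $(U/\iota)\times(0,\infty)$.

\subsection{A curvature criterion}

Consider an invariant metric
\begin{equation}\label{eq diagonal}
dt^2+A_1(t)^2\theta_1^2+A_2(t)^2\theta_2^2+A_3(t)^2\theta_3^2 .
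\end{equation}
Following Milnor \cite{Mi}, set
\[
m_1=\frac{A_2^2-A_1^2-A_3^2}{2A_1A_2A_3},\qquad
m_2=\frac{A_1^2-A_2^2-A_3^2}{2A_1A_2A_3},\qquad
m_3=\frac{A_1^2+A_2^2+A_3^2}{2A_1A_2A_3}.
\]
For each cyclic permutation $(i,k,l)$ of $(1,2,3)$, define
\[
P_i=\frac{A_i''}{A_i},\qquad
Q_i=\frac{A_k'A_l'}{A_kA_l}+m_km_l-m_i(m_k+m_l),\qquad
R_i=\frac{(A_im_i)'}{A_i}.
\]
Only the $P_i$ involve second derivatives. Let $e_0=\partial_t$ and $e_i=X_i/A_i$.

\begin{lem}\label{lem criterion}
The plane with unit bivector $\sum_i(x_i\,e_0\wedge e_i+y_i\,e_k\wedge e_l)$ has sectional curvature
\begin{equation}\label{eq sec}
-\sum_{i=1}^3\big(P_ix_i^2+Q_iy_i^2+2(R_i-R_1)x_iy_i\big).
\end{equation}
In particular, the curvature is negative wherever
\begin{equation}\label{eq cri}
Q_i>0\quad\text{and}\quad P_iQ_i>(R_i-R_1)^2\qquad(i=1,2,3).
\end{equation}
\end{lem}

\begin{proof}
We have $[e_k,e_l]=(m_k+m_l)e_i$. By Koszul's formula, the connection forms $\omega_{ab}=\langle\nabla e_a,e_b\rangle$ are $\omega_{0i}=A_i'\theta_i$ and $\omega_{kl}=A_im_i\theta_i$. In the dual frame $(e^a)$, the curvature forms $\Omega_{ab}=d\omega_{ab}-\sum_c\omega_{ac}\wedge\omega_{cb}$ are therefore
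\[
\Omega_{0i}=P_i\,e^0\wedge e^i+R_i\,e^k\wedge e^l,\qquad
\Omega_{kl}=R_i\,e^0\wedge e^i+Q_i\,e^k\wedge e^l .
\]
This gives \eqref{eq sec} with $R_i$ in place of $R_i-R_1$. The two expressions agree because a decomposable bivector satisfies $\sum x_iy_i=0$. This last step is Thorpe's trick \cite{Th}.
\end{proof}

At a point where $A_2^2=A_1^2+A_3^2$, we have $m_1=0$ and $m_2m_3=-A_1^{-2}$. At such a point,
\begin{equation}\label{eq Q}
Q_1=\frac{A_2'A_3'}{A_2A_3}-\frac1{A_1^2},\qquad
Q_2=\frac{A_1'A_3'}{A_1A_3}+\frac1{A_1^2},\qquad
Q_3=\frac{A_1'A_2'}{A_1A_2}+\frac1{A_1^2}.
\end{equation}

\subsection{The invariant metric}

Put $n_0=1$ and, using $b_n=o(n)$, choose integers $n_j$ for $j\geq1$ such that
\begin{equation}\label{eq nj}
\log n_j\ge4^jn_{j-1},\qquad b_{n_j}\le2^{-40j}n_j .
\end{equation}
For $t\ge0$, let
\[
h(t)=\sum_{j\ge1}\frac{2^{-j}}{1+t/n_j}.
\]
This smooth function decreases from $1$ to $0$. It satisfies $|h'|\le1/(1+t)$ and $0<h''\le2|h'|$.

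\begin{prop}\label{prop model}
Let $\delta>0$ be small enough, and put $\eta=\delta^3$. There is a complete smooth metric $\met_0$ on $X$ of the form \eqref{eq diagonal}, with bounded negative curvature, such that for $t\ge1$
\begin{equation}\label{eq outer}
\begin{gathered}
A_1=A,\qquad A_2=A\cosh s,\qquad A_3=A\sinh s,\\
A=A_\infty+\eta h,\qquad s>0,\qquad s'=4-h.
\end{gathered}
\end{equation}
Here $A_\infty$ is a constant, and $0.9\le A_\infty<A\le1$.
\end{prop}

The essential point is that $A$ is strictly decreasing.

\begin{proof}
\emph{Near the zero section.} Start with
\[
A_1=1+\frac{t^2}4-\delta t,\qquad A_2=1+\frac{t^2}4+\delta t,\qquad A_3=2t+4t^3 .
\]
At an endomorphism $S\in X$, the form $A_1^2\theta_1^2+A_2^2\theta_2^2$ is the pullback of the quadratic form $u\mapsto|(1+t^2/4)u-\delta Su|^2$ on $T\HH$. The polar angle in a fibre of $X$ is twice the angle of $v$. Hence $dt^2+4t^2\theta_3^2$ is the Euclidean metric on the vertical bundle, and $t^2\theta_3$ is a smooth $1$-form. It follows that the metric extends smoothly across $\HH$, and that it depends smoothly on $\delta$.

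For $\delta=0$ we have $m_1=m_2=-A_3/(2A_1^2)$ and $m_3=1/A_3-m_1$. Letting $t\to0$ gives
\[
(P_i)\to(\tfrac12,\tfrac12,12),\qquad (Q_i)\to(\tfrac12,\tfrac12,1),\qquad (R_i)\to(-1,-1,2).
\]
These limits satisfy \eqref{eq cri}, so the curvature is negative along $\HH$. By continuity and invariance, there is $t_0>0$ such that it is negative on $\{t\le t_0\}$ for all small $\delta$.

The equation $A_2^2=A_1^2+A_3^2$ reads $\delta(1+t^2/4)=t(1+2t^2)^2$, and has a solution $t_1=\delta+O(\delta^3)$. We use the above metric for $t\le t_1$.

\emph{Away from the zero section.} For $t\ge t_1$ we use \eqref{eq outer}, choosing $A_\infty$ and $s(t_1)$ so that the three functions $A_i$ are continuous. Then $A=1-\frac34\delta^2+O(\delta^3)$ and $s(t_1)=2\delta+O(\delta^3)$. We have
\[
m_1=0,\quad m_2=-\frac{\tanh s}A,\quad m_3=\frac{\coth s}A,\qquad R_1=0,\quad R_3=-R_2=\frac{s'}A.
\]
Recall that $3\le s'\le4$, that $0<s''\le1$, and that $|A'|$ and $A''$ are at most $2\eta s''$. Using \eqref{eq Q}, we find, with absolute implied constants,
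\begin{align*}
P_1&=\eta h''/A>0,& Q_1&=(s')^2-A^{-2}+O(\eta\coth s),\\
P_2&=(s')^2+s''\tanh s+O(\eta s''),& Q_2&=A^{-2}+O(\eta s''\coth s),\\
P_3&=(s')^2+s''\coth s+O(\eta s''\coth s),& Q_3&=A^{-2}+O(\eta s'').
\end{align*}
Since $\tanh s\ge\delta$ and $\eta=\delta^3$, all the $Q_i$ are positive. For $i=2,3$ we also get
\[
A^2(P_iQ_i-R_i^2)\ge s''(\tanh s-C\eta\coth s)>0 .
\]
So the curvature is negative and bounded for $t\ge t_1$.

\emph{Smoothing.} Up to errors $O(\delta^2)$ in the first two entries and $O(\delta)$ in the third, the left and right values of $(A_1',A_2',A_3')$ at $t_1$ are
\[
(-\delta/2,\ 3\delta/2,\ 2)\qquad\text{and}\qquad(0,\ 6\delta,\ 3).
\]
The three jumps $J_i$ are thus positive. Keep the values $A_i(t_1)$ fixed, and let the derivatives range over the segment between the left and right values. Since $A_3(t_1)\sim2\delta$, formula \eqref{eq Q} gives on this segment
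\[
Q_1\ge\tfrac12-O(\delta),\qquad Q_2\ge\tfrac14-O(\delta),\qquad Q_3\ge1-O(\delta).
\]

Now fix $\delta$ and write $A_i=\tilde A_i+J_i(t-t_1)_+$, where $\tilde A_i$ is $C^1$ and piecewise smooth. On $|t-t_1|\le\varepsilon$, replace $(t-t_1)_+$ by $(t-t_1+\varepsilon)^2/(4\varepsilon)$. The new functions are $C^1$. On this interval, as $\varepsilon\to0$, the $Q_i$ stay bounded below by a positive constant, the $R_i$ stay bounded, and the $P_i$ tend to $+\infty$. Hence \eqref{eq cri} holds there for small $\varepsilon$.

Only finitely many jumps of the second derivatives remain. By \eqref{eq sec}, negativity of the curvature is an open condition on $(A_i,A_i',A_i'')$, and it is convex in the second derivatives. Mollifying near the jumps therefore preserves it.

Finally, the metric is complete because $t$ is $1$-Lipschitz and $G$ acts cocompactly on its sublevel sets.
\end{proof}

\section{Perturbations of the metric}\label{sec perturb}

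\subsection{Scales}

For each $j$, we use the abbreviations
\[
n=n_j,\qquad K=2^j,\qquad \zeta=\frac nK,\qquad \ell=\frac n{K^4},\qquad r=\frac n{K^5},\qquad w=\frac n{K^6},\qquad \tau=\log n .
\]
From now on, asymptotic notation refers to $j\to\infty$, and the constants $c,C>0$ do not depend on $j$. Note that $K\le\log n$.

Choose smooth functions $\chi_j:\R\to[0,1]$, supported in $[\ell,2K^2n]$ and equal to $1$ on $[2\ell,K^2n]$, with $|\chi_j'|\le C/\ell$ and $|\chi_j''|\le C/\ell^2$. By \eqref{eq nj}, for large $j$ the supports of $\chi_1,\dots,\chi_{j-1}$ lie below $\tau$, and the support of $\chi_j$ lies above $\tau$.

\begin{Def}
A \emph{$j$-perturbation} is a smooth function $q:U\to\R$, invariant under $G$ and $\iota$, such that
\[
|q|+n|X_1q|+|X_1^2q|\le K^{-20},\qquad \|q\|_{C^3}\le e^{\ell}.
\]
\end{Def}

Such a function varies slowly along the geodesic flow, but may vary exponentially fast in the transverse directions.

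Suppose that a $j$-perturbation $q_j$ is given for each $j\ge j_0$. Let $\met$ be the metric obtained from $\met_0$ by replacing $A_1$ with
\[
f(v,t)=A_1(t)\Big(1+\sum_{j\ge j_0}\chi_j(t)q_j(v)\Big).
\]
It is smooth, $G$-invariant and bi-Lipschitz to $\met_0$, hence complete. We denote its distance function by $d$.

\subsection{Curvature and non-elementarity}

\begin{prop}\label{prop curvature}
If $\delta$ is small enough and $j_0$ is large enough, then $\met$ has bounded negative curvature.
\end{prop}

\begin{proof}
It is enough to consider a point $(v,t_*)$ with $\ell\le t_*\le2K^2n$. Put $\varepsilon=e^{-s(t_*)}$, so that $\varepsilon\le Ce^{-3\ell}$. The fields $X_\pm=X_2\pm X_3$ satisfy $[X_1,X_\pm]=\mp X_\pm$. On a box of fixed size around $(0,0,0,t_*)$, use the coordinates
\[
(x,y,z,t)\longmapsto\big(v\exp(\varepsilon yX_+)\exp(\varepsilon zX_-)\exp(xX_1),\ t\big).
\]
Up to errors $O(\varepsilon^2)$ in the $C^2$ norm,
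\[
\theta_1=dx,\qquad \theta_2=\varepsilon(e^xdy+e^{-x}dz),\qquad \theta_3=\varepsilon(e^xdy-e^{-x}dz).
\]
In the same norm, $q_j$ differs from $q_j(\phi_xv)$ by $O(\varepsilon e^\ell)$. So $\met$ is $O(e^{-2\ell})$-close in $C^2$ to the doubly warped product
\[
\widehat\met=dt^2+F^2dx^2+e^{2u_+}dy^2+e^{2u_-}dz^2,
\]
where
\[
F(x,t)=f(\phi_xv,t),\qquad u_\pm=\sigma(t)\pm x,\qquad \sigma=s-s(t_*)+\log(A/\sqrt2).
\]
The coefficients of $\widehat\met$ are uniformly bounded in $C^2$ and uniformly positive. As $\ell\ge n/(\log n)^4$, it suffices to show that the curvature of $\widehat\met$ is at most $-cK^{-7}n^{-2}$.

Give the $(x,t)$-plane the metric $dt^2+F^2dx^2$. By the warped product formulas \cite[Section 7]{BO}, the negative of the curvature operator of $\widehat\met$ is block diagonal, with blocks
\begin{equation}\label{eq blocks}
\frac{F_{tt}}F,\qquad \Hess u_++du_+^2,\qquad \Hess u_-+du_-^2,\qquad \langle\nabla u_+,\nabla u_-\rangle .
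\end{equation}
In our range of $t$, the $j$-th term of $h$ gives
\[
s''=|h'|\ge cK^{-5}n^{-1},\qquad h''\ge cK^{-7}n^{-2}.
\]
On the other hand, the bounds on $q_j$ and $\chi_j$ give $F_x=O(K^{-20}n^{-1})$ and
\[
F_t=(1+o(1))\eta h'+O(K^{-16}n^{-1}),\qquad F_{tt}=(1+o(1))\eta h''+O(K^{-12}n^{-2}).
\]
For large $j$, the first block of \eqref{eq blocks} is therefore at least $cK^{-7}n^{-2}$, and $|F_x|+|F_t|\le2\eta s''$. The last block equals $(\sigma')^2-F^{-2}$, which is at least $1$.

For the two remaining blocks, we have $\sigma''=s''(1+O(\eta))$, and hence
\[
\Hess u_\pm=\sigma''dt^2\mp2\frac{F_t}F\,dt\,dx+\Big(\sigma'FF_t\mp\frac{F_x}F\Big)dx^2=s''\big(dt^2+O(\eta)\big),
\]
with an absolute implied constant. The forms $dt^2+du_\pm^2$ are uniformly positive definite, and $s''\le1$. For small $\eta$ we conclude that
\[
\Hess u_\pm+du_\pm^2\ge s''\big(dt^2+du_\pm^2+O(\eta)\big)\ge cs''(dt^2+F^2dx^2).\qedhere
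\]
\end{proof}

\begin{prop}\label{prop nonelem}
The action of $G$ on $(X,\met)$ is free and properly discontinuous, and $c|g|\le d(o,go)\le|g|$ for all $g\in G$. If $\gamma_1,\gamma_2\in G$ do not commute, the function $p\mapsto d(p,\gamma_1p)+d(p,\gamma_2p)$ is proper on $X$. In particular, $G$ has no finite orbit in $X\cup\bd X$.
\end{prop}

\begin{proof}
The projection $X\to\HH$ is equivariant and Lipschitz, and $\met$ induces the hyperbolic Riemannian metric on the zero section. This proves the first assertions.

Next, send $(v,t)$ to the unordered pair $\{c_v(-t),c_v(t)\}$ of points of $\HH$. This map is proper and equivariant. The tangential and normal variations of the two points are $\theta_1\pm dt$ and $\theta_2\cosh t\pm\theta_3\sinh t$. Since $f\ge c$, $A_2\ge c\cosh t$ and $A_3\ge c\sinh t$, the map is Lipschitz.

If $\gamma_1$ and $\gamma_2$ move an unordered pair by a bounded amount, then $\gamma_1^2$ and $\gamma_2^2$ move each of its points by a bounded amount. These points are then at bounded distance from both axes in $\HH$. The axes have no common endpoint, so the pair stays in a compact set. This proves properness.

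Finally, an isometry fixing a point of $\bd X$ has bounded displacement along any ray to that point. Every finite index subgroup of $G$ is non-abelian, so none of them fixes such a point.
\end{proof}

\subsection{Geometric estimates}

Extend $A|_{[1,\infty)}$ to a smooth convex decreasing function on $\R$. The metric $dt^2+A(t)^2dx^2$ makes $\R^2$ a Hadamard surface, which we call the \emph{model plane}. For $L>0$, let $D(L)$ be the distance from $(0,1)$ to $(L,1)$ in the model plane.

\begin{lem}\label{lem plane}
We have $D'(L)\to A_\infty$ as $L\to\infty$. Moreover, for large $j$ and $0<L\le2jn$, the geodesic of the model plane from $(0,\tau)$ to $(L,\tau)$ lies in $[0,L]\times[\tau,K^2n)$, and it satisfies $t>2\ell$ whenever $\zeta/2\le x\le L-\zeta/2$.
\end{lem}

\begin{proof}
Consider a unit speed geodesic joining two points at the same height, at least $1$, with $x$ increasing by $L$. Its length is at most $L$. The geodesic equations are
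\[
A^2\dot x=J,\qquad \ddot t=AA'\dot x^2,
\]
where $J>0$ is a constant. Thus $t$ is concave. Evaluating at the highest point gives $J=A(t_{\max})$, so $1/2\le\dot x\le2$.

If $\ddot t\le-\kappa$ on an interval of length $u$, the oscillation of $t$ on that interval is at least $\kappa u^2/8$. Since $A'<0$, it follows that $t_{\max}\to\infty$ as $L\to\infty$. The first variation formula then gives $D'(L)=J\to A_\infty$.

In the second assertion, $\tau\le t\le\tau+L<K^2n$. Suppose that $t\le2\ell$ at some point. By concavity, this point is joined to an endpoint by a subarc on which $t\le2\ell$. On that subarc we have $|h'|\ge1/(4Kn)$, so $\ddot t\le-c/(Kn)$. Its length is therefore at most $C\sqrt{Kn\ell}=CnK^{-3/2}=o(\zeta)$.
\end{proof}

\begin{Def}
An element $g\in G$ is \emph{$j$-regular} if $n/j\le|g|\le jn$ and $q_j(\phi_xv_g)=0$ for all $x\in[0,\zeta]\cup[|g|-\zeta,|g|]$. We set
\[
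\Delta_j(g)=\int_0^{|g|}q_j(\phi_xv_g)\,dx .
\]
\end{Def}

\begin{prop}\label{prop distance}
For large $j$, every $j$-regular element $g$ satisfies
\[
\big|d(o,go)-D\big(|g|+\Delta_j(g)\big)\big|\le5\log n .
\]
\end{prop}

\begin{proof}
Write $v=v_g$ and $L=|g|+\Delta_j(g)$, so that $0<L\le2jn$. The surface $\Sigma=\{(\phi_xv,t):x\in\R,\ t\geq1\}$ has induced metric $dt^2+f^2dx^2$. Map $\Sigma$ to the model plane by
\[
(x,t)\longmapsto\Big(x+\int_0^xq_j(\phi_uv)\,du,\ t\Big).
\]
This is a diffeomorphism onto $\{t\geq1\}$. In the range $\tau\le t\le K^2n$, it is a local isometry above the height $2\ell$, and also over the two intervals of length $\zeta$ on which $q_j$ vanishes. By Lemma \ref{lem plane}, the model geodesic from $(0,\tau)$ to $(L,\tau)$ pulls back to a geodesic $\alpha$ of $\Sigma$ of the same length. This length differs from $D(L)$ by at most $2\tau$. The endpoints of $\alpha$ are at distance $\tau$ from $o$ and $go$ respectively.

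It remains to show that $\alpha$ is almost minimizing in $X$. By Koszul's formula, $\nabla_{\partial_t}\partial_t$ and $\nabla_{\partial_t}X_1$ are tangent to $\Sigma$, while
\[
\langle\nabla_{X_1}X_1,X_i\rangle=-f\,X_if\qquad(i=2,3).
\]
Along $\alpha$, the second fundamental form of $\Sigma$ therefore vanishes where $t\le\ell$. Elsewhere its norm is at most $Ce^{\ell-s}\le Ce^{-2\ell}$.

Let $\rho(u)=d(\alpha(0),\alpha(u))$. Distance functions on $X$ are convex, so $\rho''\ge-|\nabla_{\dot\alpha}\dot\alpha|\ge-Ce^{-2\ell}$ as long as $\rho>0$. Since $\rho'(0^+)=1$, the distance between the endpoints of $\alpha$ differs from its length by at most $CL^2e^{-2\ell}=o(1)$.
\end{proof}

\section{Random walks and random perturbations}\label{sec random}

List the nonzero measures on $\R$ with finite rational support and rational weights in a sequence $(\Pi_j)$. We arrange that each of them occurs infinitely often, that $|\Pi_j|\le j$, and that $\Pi_j$ is supported in $[-j,j]$. The goal of this section is the following statement.

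\begin{prop}\label{prop choice}
For all large $j$, one can choose a $j$-perturbation $q_j$ so that the following holds. Let $\mu$ be an admissible probability measure on $G$ with $\sum\mu(g)|g|^2<\infty$, and let $\Pi$ be a measure in the list. As $j\to\infty$ along the indices with $\Pi_j=\Pi$, the probability that $Z_{n_j}$ is $j$-regular tends to $1$, and $\Delta_j(Z_{n_j})/b_{n_j}$ converges in law to $\CP(\lambda_0\Pi)$.
\end{prop}

\subsection{Small transversals}

Let $Y=G\backslash U$, with its invariant probability measure. Consider the disc
\[
\DD=\{\exp(yX_2+zX_3):y^2+z^2\le e^{-2r}\},
\]
and let $\DD'$ be the concentric disc of radius $(1-1/n)e^{-r}$. Since $Y$ is compact, there is a constant $x_0\in(0,1)$ such that, for large $j$ and every $p\in Y$, the map $(k,x)\mapsto\phi_x(pk)$ embeds $\DD\times[-x_0,x_0]$ in $Y$.

\begin{Def}
A \emph{hit} of $p\in Y$ by $g\in G\setminus\{1\}$ is a pair $(x,\epsilon)\in\R\times\{0,1\}$ such that $\iota^\epsilon\phi_xv_g\in p\DD$ in $Y$. We call $x$ the \emph{time} of the hit. The hit is \emph{central} if $\iota^\epsilon\phi_xv_g\in p\DD'$.

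We denote by $E_p$ the set of $g$ that hit $p$ at some time in $[-4w,|g|+4w]$. We say that $g$ is \emph{simple} if no $p$ has two hits by $g$ with times in $[2\zeta,|g|-2\zeta]$.
\end{Def}

By left invariance, Haar measure has the form $dx\otimes d\mathfrak a(k)$ in the coordinates $\exp(xX_1)k^{-1}$. Here $\mathfrak a$ has a smooth positive density in $(y,z)$. So if $g$ is fixed and $p$ is uniform in $Y$,
\begin{equation}\label{eq intensity}
\EE\,\#\{\text{hits of $p$ by $g$ with time in }I\}=2|I|\,\mathfrak a(\DD)
\end{equation}
for every interval $I$. The same formula holds for non-central hits, with $\DD\setminus\DD'$ in place of $\DD$. Note that $\mathfrak a(\DD)$ is comparable to $e^{-2r}$, and that $\mathfrak a(\DD\setminus\DD')\le C\mathfrak a(\DD)/n$.

Let $\mathcal G_j\subset G^n$ be the set of sequences of increments that satisfy:
\begin{enumerate}[label=(\alph*)]
\item $|g_i|\le\sqrt n$ for all $i$, and $n/j\le|Z_n|\le jn$;
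\item $d_\HH(Z_io,Z_ko)\le r/100$ whenever $|i-k|\le n^{3/4}$;
\item $Z_n$ is simple.
\end{enumerate}
This set does not depend on $\mu$.

\begin{lem}\label{lem spread}
Let $\mu$ be admissible with $\sum\mu(g)|g|^2<\infty$. Then $\PP(\mathcal G_j)\to1$, and for large $j$,
\[
\sup_{p\in Y}\PP\big(\mathcal G_j\cap\{Z_n\in E_p\}\big)\le e^{-n^{2/3}} .
\]
\end{lem}

\begin{proof}
Condition (a) holds with probability tending to $1$, by the moment assumption and \eqref{eq tight}. By the Cauchy--Schwarz inequality, the distances in (b) are at most $n^{3/8}(\sum_{i\le n}|g_i|^2)^{1/2}$. This is $O(n^{7/8})$ in probability, and $n^{7/8}=o(r)$, so the same is true of (b).

Assume (a) and (b), and let $c=c_{v_{Z_n}}$. Apply the last statement of Section 2.1 to the broken geodesic through the points $Z_io$. For large $j$, it shows that every point of $c([0,|Z_n|])$ lies within $\sqrt n$ of some $Z_io$. We call such an $i$ an \emph{index} of the point. By (b), two points at distance at least $r/20$ have indices differing by more than $n^{3/4}$. We also use the elementary bound
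\begin{equation}\label{eq fellow}
d_\HH(c_v(u),c_{vk}(u))\le Ce^{-r/2}\qquad(v\in U,\ k\in\DD,\ |u|\le r/2).
\end{equation}

\emph{Hitting a given point.} Fix a lift $\tilde p\in U$ of $p$, and suppose that $Z_n\in E_p$. Since $w=o(r)$ and $r=o(n/j)$, estimate \eqref{eq fellow} gives $\gamma\in G$ and a sign such that $\gamma c_{\tilde p}(\pm r/4)$ and $\gamma c_{\tilde p}(\pm r/2)$ both lie within $1$ of $c([0,|Z_n|])$. Let $i,k$ be the corresponding indices. Then $\gamma^{-1}Z_io$ and $\gamma^{-1}Z_ko$ lie within $\sqrt n+1$ of $c_{\tilde p}(\pm r/4)$ and $c_{\tilde p}(\pm r/2)$. Hence $Z_i^{-1}Z_k$ belongs to a set of at most $e^{C\sqrt n}$ elements that depends only on $\tilde p$. As $|i-k|>n^{3/4}$, estimate \eqref{eq kesten} bounds the probability of this event by
\[
(n+1)^2e^{C\sqrt n}C_\mu e^{-c_\mu n^{3/4}},
\]
which is less than $e^{-n^{2/3}}$ for large $j$.

\emph{Simplicity.} Suppose that some $p$ has two hits, at times $x\le x'$ in $[2\zeta,|Z_n|-2\zeta]$. By \eqref{eq fellow}, there are $\gamma\in G$ and a sign such that
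\[
d_\HH\big(\gamma c(x+u),c(x'\pm u)\big)\le Ce^{-r/2}\qquad(|u|\le r/2).
\]
We claim that there are four points $y_1,y_2,y_1',y_2'$ of $c([0,|Z_n|])$, pairwise at distance at least $r/20$, and an element $\gamma'\in G$, such that $d_\HH(\gamma'y_a,y_a')\le1$ for $a=1,2$.

If the sign is $-$, use $u=-r/10$ and $u=-r/5$. If the sign is $+$ and $x'-x\ge r/10$, use $u=0$ and $u=r/20$. In the remaining case, the sign is $+$ and $x_0\le x'-x<r/10$. Choose an integer $m$ with $m(x'-x)\in[r/10,r/5]$. For $0\le u\le r/20$, the point $\gamma^mc(x+u)$ lies within $Cme^{-r/2}\le1$ of $c(x+m(x'-x)+u)$, and we argue as in the previous case. All these points lie on the segment because $r=o(\zeta)$. This proves the claim.

Let $i,k,i',k'$ be indices of $y_1,y_2,y'_1,y'_2$. The elements $\beta_1=Z_{i'}^{-1}\gamma'Z_i$ and $\beta_2=Z_{k'}^{-1}\gamma'Z_k$ move $o$ by at most $2\sqrt n+1$, and
\[
Z_{i'}\beta_1Z_i^{-1}=Z_{k'}\beta_2Z_k^{-1}.
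\]
Fix the four indices and $\beta_1,\beta_2$. This equation determines the position of the walk at the largest index from its positions at the other three, which are more than $n^{3/4}$ steps earlier. By the Markov property and \eqref{eq kesten}, the probability that (a) and (b) hold while (c) fails is at most $(n+1)^4e^{C\sqrt n}C_\mu e^{-c_\mu n^{3/4}}$. This tends to $0$.
\end{proof}

\subsection{The perturbation attached to a configuration}

Put
\[
N=\Big\lceil\frac{|\Pi_j|}{2n\,\mathfrak a(\DD)}\Big\rceil .
\]
A \emph{configuration} is a family $(p_i,\xi_i)_{1\le i\le N}$ of points $p_i\in Y$ with marks $\xi_i\in[-j,j]$.

\begin{Def}
An element $g$ with $n/j\le|g|\le jn$ is \emph{clean} for a configuration if its hits of the points $p_i$ with times in $[-4w,|g|+4w]$ are all central, occur at times in $[2\zeta,|g|-2\zeta]$, and are pairwise more than $4w$ apart in time. In that case, we write $\Xi(g)$ for the sum of the marks of these hits.
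\end{Def}

\begin{lem}\label{lem q}
Let $j$ be large. For every configuration there is a $j$-perturbation $q_j$ such that each clean element $g$ is $j$-regular and satisfies $\Delta_j(g)=b_n\Xi(g)$.
\end{lem}

\begin{proof}
Fix an even smooth probability density $\varphi$ supported in $(-x_0,x_0)$. Fix also a smooth function $\psi:\R\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\varphi_\DD:\DD\to[0,1]$ be smooth, supported in the interior of $\DD$ and equal to $1$ on $\DD'$, with $C^3$ norm at most $C(ne^r)^3$.

Define $\varphi_i$ on $Y$ by $\varphi_i(\phi_x(p_ik))=\varphi(x)\varphi_\DD(k)$ on the flow box of $p_i$, and by $0$ elsewhere. Put $\Phi_i=\varphi_i+\varphi_i\circ\iota$. Along a geodesic, each hit of $p_i$ contributes a bump to $\Phi_i$, and a central hit contributes a bump of integral $1$. Set
\[
M(v)=\int_{-2w}^{2w}\sum_i\Phi_i(\phi_xv)\,dx,\qquad
\tilde q=\psi(M)\sum_i\xi_i\Phi_i,
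\]
\[
q_j(v)=\frac{b_n}w\int_\R\varphi(x/w)\,\tilde q(\phi_xv)\,dx .
\]
These functions are smooth and $\iota$-invariant, and we lift them to $U$.

The cutoff $\psi(M)$ controls geodesics with many hits. Suppose that $\tilde q(\phi_xv)\ne0$ for some $x\in[-w,w]$. Then $M(\phi_xv)<2$, so $\int_{-w}^w\sum_i\Phi_i(\phi_uv)\,du<2$. Hence $\int_{-w}^w|\tilde q(\phi_uv)|\,du\le2j$ for every $v$. Differentiating the convolution and using \eqref{eq nj}, we get
\[
|X_1^aq_j|\le Cj\,b_nw^{-1-a}\le CjK^{-34+6a}n^{-a}\qquad(a=0,1,2).
\]
For the transverse derivatives, note that $N\le e^{3r}$. Composition with $\phi_x$, for $|x|\le2w$, multiplies $C^3$ norms by at most $Ce^{6w}$. The product and chain rules then give $\|q_j\|_{C^3}\le e^{Cr}$, which is at most $e^\ell$ for large $j$. So $q_j$ is a $j$-perturbation.

Let $g$ be clean. For $x\in[-w,|g|+w]$, we have $M(\phi_xv_g)\le1$ whenever some $\Phi_i(\phi_xv_g)$ is nonzero. On $[0,|g|]$, the function $x\mapsto q_j(\phi_xv_g)$ is therefore a sum of bumps, one for each hit. The bump of a hit of $p_i$ is supported within $w+1$ of the time of that hit, and has integral $b_n\xi_i$. Since $w=o(\zeta)$, the lemma follows.
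\end{proof}

\subsection{One configuration for all measures}

Now choose the pairs $(p_i,\xi_i)$ independently, with $p_i$ uniform in $Y$ and $\xi_i$ independent of $p_i$, of law $\Pi_j/|\Pi_j|$. We write $\mathbf P$ and $\mathbf E$ for this randomness.

\begin{lem}\label{lem annealed}
Uniformly over $u\in\R$ and over simple elements $g$ with $n/j\le|g|\le jn$,
\[
\mathbf P\big(g\text{ is clean and }\Xi(g)\le u\big)=\CP\Big(\frac{|g|}n\,\Pi_j\Big)(-\infty,u]+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq intensity}, the expected number of hits per unit time is at most $2j/n$. Consider the hits with times in $[-4w,|g|+4w]$, and let $I=[2\zeta,|g|-2\zeta]$. The expected number with time outside $I$ is $O(j/K)$. The expected number of non-central hits is $O(j^2/n)$. Since $g$ is simple, two hits with times in $I$ come from different points $p_i$. By independence, the expected number of such pairs at distance at most $4w$ is $O(j^3/K^6)$. So $g$ is clean with probability $1-o(1)$.

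By simplicity again, each $p_i$ is hit during $I$ with probability $\varpi=2|I|\mathfrak a(\DD)$, and these events are independent. The number of hits is thus binomial. Its law is within $N\varpi^2=o(1)$, in total variation, of the Poisson law with mean $N\varpi=|\Pi_j||g|/n+o(1)$. The marks are independent of the points, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop choice}]
We first replace the set of all measures by a finite set. Let $B=\{g:|g|\le\sqrt n\}$. Consider the measures $\mu'$ on $B$ of total mass at most $1$ whose weights are multiples of $1/(n^2\#B)$. To each of them, associate the image $\nu$ of $(\mu')^{\otimes n}|_{\mathcal G_j}$ under the product map $G^n\to G$. Let $\mathcal N_j$ be the set of those $\nu$ for which
\[
\sup_{p\in Y}\nu(E_p)\le\kappa,\qquad\text{where }\kappa=e^{-n^{2/3}}.
\]
Then $\#\mathcal N_j\le(n^2\#B+1)^{\#B}\le\exp(e^{C\sqrt n})$.

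For $\nu\in\mathcal N_j$ and $u\in\R$, consider the following function of the configuration:
\[
T_{\nu,u}=\nu\{g:g\text{ is clean and }\Xi(g)\le u\}.
\]
Deleting the pair $(p_i,\xi_i)$ changes $T_{\nu,u}$ by at most $\nu(E_{p_i})$, and leaves a variable that is independent of this pair. Reveal the pairs one at a time. The resulting martingale differences $d_i$ satisfy
\[
|d_i|\le\nu(E_{p_i})+\mathbf E\,\nu(E_{p_i})\le2\kappa .
\]
By \eqref{eq intensity}, the sum of their conditional variances is at most
\[
4\kappa N\,\mathbf E\,\nu(E_{p_1})\le Cj^2\kappa .
\]
For large $j$, inequality \eqref{eq freedman} now gives
\[
\mathbf P\big(|T_{\nu,u}-\mathbf ET_{\nu,u}|\ge1/n\big)\le2\exp\big(-n^{-3}e^{n^{2/3}}\big).
\]
This bound tends to $0$ even after multiplication by $j\,\#\mathcal N_j$. Fix an enumeration of the rationals. For every large $j$, we can then fix a configuration such that
\begin{equation}\label{eq quenched}
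|T_{\nu,u}-\mathbf ET_{\nu,u}|<1/n
\end{equation}
for all $\nu\in\mathcal N_j$ and for the first $j$ rationals $u$. Let $q_j$ be the perturbation given by Lemma \ref{lem q}. No measure $\mu$ was involved in this choice.

Now let $\mu$ be admissible with finite second moment. Restrict it to $B$ and round its weights down to multiples of $1/(n^2\#B)$. This gives a measure $\mu'\le\mu$ of mass at least $1-\mu(G\setminus B)-n^{-2}=1-o(1/n)$. By Lemma \ref{lem spread}, the associated measure $\nu$ belongs to $\mathcal N_j$ for large $j$, and its mass tends to $1$. Since $\nu\le\mu^{*n}$, the total variation distance between $\nu$ and $\mu^{*n}$ tends to $0$.

Combine this with \eqref{eq quenched}, Lemma \ref{lem annealed}, and the convergence of $|Z_n|/n$ to $\lambda_0$ in probability. Along the indices with $\Pi_j=\Pi$, we obtain
\[
\PP\big(Z_n\text{ is clean and }\Xi(Z_n)\le u\big)\longrightarrow\CP(\lambda_0\Pi)(-\infty,u]
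\]
for every rational $u$. Letting $u\to\infty$ shows that $Z_n$ is clean with probability tending to $1$. Lemma \ref{lem q} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We begin with dimension $4$. Take the perturbations of Proposition \ref{prop choice}, and form the metric $\met$ with $j_0$ large. By Propositions \ref{prop curvature} and \ref{prop nonelem}, $(X,\met)$ is a Hadamard manifold with bounded negative curvature, the action is free and properly discontinuous, and the first assertion of the theorem holds.

Changing the basepoint changes the displacement by a bounded amount, so we may take $o\in\HH$ as above. Let $\mu$ be admissible with finite second moment on $X$. Since $d(o,go)\ge c|g|$, it has finite second moment on $\HH$, and its drift on $X$ is at least $c\lambda_0>0$. Define
\[
a_n=D(n\lambda_0).
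\]

Fix $\Pi$ in our list, and let $n=n_j$ tend to infinity along the indices with $\Pi_j=\Pi$. By Propositions \ref{prop choice} and \ref{prop distance}, with probability tending to $1$,
\[
d(Z_no,o)-a_n=D\big(|Z_n|+\Delta_j(Z_n)\big)-D(n\lambda_0)+O(\log n).
\]
Both arguments of $D$ tend to infinity. By Lemma \ref{lem plane} and the mean value theorem,
\[
\frac{d(Z_no,o)-a_n}{b_n}=(A_\infty+o(1))\Big(\frac{|Z_n|-n\lambda_0}{b_n}+\frac{\Delta_j(Z_n)}{b_n}\Big)+o(1).
\]
The first term in the parentheses tends to $0$ in probability, by \eqref{eq tight} and because $b_n/\sqrt n\to\infty$. The second converges in law to $\CP(\lambda_0\Pi)$. So the image of $\CP(\lambda_0\Pi)$ under multiplication by $A_\infty$ is a subsequential limit.

As $\Pi$ ranges over our list, these laws are dense among the compound Poisson laws, and hence among the infinitely divisible laws. The set of subsequential limits of a sequence of laws is closed, so the second assertion follows. Multiplying the metric by a constant brings the curvature into $[-1,0)$ and preserves both assertions.

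To increase the dimension by one, give $\R\times X$ the metric $du^2+\cosh^2(u)\,\met$, and let $G$ act on the second factor. Each sectional curvature of this metric is a convex combination of $-1$ and $(k-\sinh^2u)/\cosh^2u$, where $k$ is a sectional curvature of $X$. It therefore lies in $[-1,0)$. The slice $\{0\}\times X$ is convex, so the displacement of the walk is unchanged.

The displacement $d'$ of a point $(u,p)$ by an element $g$ can be computed in a totally geodesic hyperbolic plane. It satisfies
\[
\sinh(d'/2)=\cosh(u)\,\sinh\big(d(p,gp)/2\big).
\]
Hence the properness statement of Proposition \ref{prop nonelem} persists, and there is still no finite orbit at infinity. Iterating this step gives every dimension at least $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor main}]
Suppose that $(d(Z_no,o)-a_n')/b_n'$ converges in law to a non-constant variable. By the convergence of types theorem \cite[Section VIII.2]{Fe}, every non-degenerate subsequential limit of $(d(Z_no,o)-a_n)/b_n$ is then an affine image of its law. This is impossible, since both a Gaussian law and a Poisson law occur.

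If $(d(Z_no,o)-a_n')/\sqrt n$ were tight, then $(d(Z_no,o)-a_n')/b_n$ would tend to $0$ in probability. Every subsequential limit in Theorem \ref{thm main} would be a Dirac mass, which is again a contradiction.
\end{proof}

\end{document}
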